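# Exact recovery and minimax rates in empirical block length selection for block bootstrap

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how accurately the optimal block length $\ell_n^{\rm opt}$ of the moving block bootstrap can be estimated, for variance and bias estimation under the smooth function model. Nordman and Lahiri (*Bernoulli* **20** (2014) 958–978) gave relative rates $n^{-1/6}$ and $n^{-2/7}$ for the two existing general selectors, and described $n^{-1/3}$ as the best possible rate. We construct a general selector without tuning parameters which, under their conditions, is within one of $\ell_n^{\rm opt}$ with probability tending to one. Along a set of sample sizes of density one, it equals $\ell_n^{\rm opt}$ with probability tending to one. More generally, suppose that the cumulants are summable against a polynomial weight of degree $s>1$. Exact recovery holds for $s>4$, while for $s\le4$ the minimax error is of order $n^{(4-s)/(6s+3)}$. For every $s>1$, the constant in the optimal block length has minimax rate $n^{-(s-1)/(2s+1)}$. We also show that the rate $n^{-2/7}$ stated for the non-parametric plug-in method needs a correction.

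## 1. Introduction

The accuracy of a block bootstrap estimator $\hat\varphi_n(\ell)$ depends strongly on its block length $\ell$. For the scaled variance or bias of a smooth function of a sample mean, the bias and variance of $\hat\varphi_n(\ell)$ are asymptotic to $-B_0/\ell$ and $V_0\ell/n$, for population constants $B_0,V_0$ [5, 8, 10]. The mean squared error (MSE) is therefore approximated by $f_n(\ell)=B_0^2\ell^{-2}+V_0\ell/n$, which is minimized at
$$\ell_n^0=\mathcal C_0n^{1/3},\qquad \mathcal C_0=(2B_0^2/V_0)^{1/3}.\tag{1.1}$$
The quantity of interest is the integer $\ell_n^{\rm opt}$ that minimizes the true MSE.

Two kinds of selectors are in use. *General* methods work from bootstrap output and need no formula for $B_0$ or $V_0$. These are the subsampling method of Hall, Horowitz and Jing [5] (HHJ) and the non-parametric plug-in (NPPI) method of Lahiri, Furukawa and Lee [11]. *Formula-based* methods, such as those of Bühlmann and Künsch [3] (BK) and Politis and White [16, 18] (PW), estimate explicit covariance sums.

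Nordman and Lahiri [15] compared these methods for the variance functional. They gave the relative rates $n^{-1/6}$ for HHJ, $n^{-2/7}$ for NPPI and $n^{-1/3}$ for PW. Since $\ell_n^0$ and $\ell_n^{\rm opt}$ differ by $O(1)$, they regarded $n^{-1/3}$ as the limit for methods aimed at $\ell_n^0$. Later work has considered other targets, such as sample quantiles [6] and batch sizes in Markov chain Monte Carlo [14]. We know of no improvement on these rates for $\ell_n^{\rm opt}$.

This leaves two questions. Can a general method reach $n^{-1/3}$, and what is the real limit of accuracy? We answer both, in three steps.

First, we expand the MSE with a remainder smaller than its second difference in $\ell$. Under the conditions of [15], this gives
$$|\ell_n^{\rm opt}-\ell_n^0|\le\tfrac12+o(1).$$
So the bound $n^{-1/3}$ is due to rounding alone.

Next, we extrapolate the jackknife-after-bootstrap variance estimator in both its deletion size and its block length. The resulting general selector $\hat\ell_n$ estimates $\mathcal C_0$ at rate $n^{-8/19}\log n$ under the same conditions. This is fast enough that
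$$P(\hat\ell_n=\ell_n^{\rm opt})\to1,$$
unless $\ell_n^0$ approaches a half-integer. Some such exception is unavoidable.

Finally, we prove matching lower bounds over a scale of dependence classes indexed by $s>1$. They place the threshold for exact recovery at $s=4$.

Section 2 describes the methods, and Section 3 gives the conditions and the MSE expansion. Sections 4 and 5 contain the upper and lower bounds. Section 6 compares the selectors and corrects the NPPI rate. Section 7 contains the proofs, which use no result of [15].

## 2. Preliminaries

### 2.1. MBB estimators and optimal block length

Let $X_1,\dots,X_n$ come from a strictly stationary $\mathbb R^d$-valued process with mean $\mu$. Put $Z_t=X_t-\mu$, $R(k)=EZ_kZ_0'$ and $\Sigma=\sum_kR(k)$. The parameter $H(\mu)$ is estimated by $H(\bar X_n)$.

The moving block bootstrap (MBB) [8, 13] draws $b=\lfloor n/\ell\rfloor$ blocks, independently and uniformly, from the $N=n-\ell+1$ blocks $(X_i,\dots,X_{i+\ell-1})$. Let $\bar X^*$ be the mean of the $n_1=b\ell$ resampled values. We treat two functionals together:

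- *variance:* $\hat\varphi_n(\ell)=n_1\operatorname{Var}_*H(\bar X^*)$, with $Q(x)=\nabla H(x)\nabla H(x)'$;
- *bias:* $\hat\varphi_n(\ell)=n_1\{E_*H(\bar X^*)-H(E_*\bar X^*)\}$, with $Q(x)=\frac12\nabla^2H(x)$.

With $Q=Q(\mu)$, the target and the constants in (1.1) are
$$\varphi=\operatorname{tr}(Q\Sigma),\qquad B_0=\sum_k|k|\operatorname{tr}\{QR(k)\},\qquad V_0=\tfrac43\operatorname{tr}(Q\Sigma Q\Sigma).$$
As in [15], fix $K>1$ and set $\mathcal J_n=\mathbb N\cap[K^{-1}n^{1/3},Kn^{1/3}]$. Let $\ell_n^{\rm opt}$ be the smallest minimizer over $\mathcal J_n$ of
$$\operatorname{MSE}_n(\ell)=E\{\hat\varphi_n(\ell)-\varphi\}^2.$$

### 2.2. The NPPI method

Let $\hat\varphi_n^{(i)}(\ell)$ be the estimator obtained when the $b$ blocks are drawn only from those with index outside $\{i,\dots,i+m-1\}$. The jackknife-after-bootstrap (JAB) variance estimator [4, 9] is
$$\widehat{\rm VAR}(\ell,m)=\frac m{N-m}\,\frac1{N-m+1}\sum_{i=1}^{N-m+1}d_i^2,\qquad d_i=\frac{N-m}m\{\hat\varphi_n(\ell)-\hat\varphi_n^{(i)}(\ell)\}.$$
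Also define
$$\hat B(\ell)=2\ell\{\hat\varphi_n(2\ell)-\hat\varphi_n(\ell)\}.$$
The NPPI selector $\hat\ell_{\rm NPPI}$ substitutes $\hat B(\ell_2)$ and $n\widehat{\rm VAR}(\ell_1,m)/\ell_1$ for $B_0$ and $V_0$ in (1.1), where $\ell_1,\ell_2,m$ are tuning parameters.

### 2.3. The extrapolated NPPI method

We keep $\hat B$ and change the estimator of $V_0$. For a pilot length $\lambda\in\mathbb N$, put
$$\hat u(\lambda)=\frac n\lambda\{2\widehat{\rm VAR}(\lambda,4\lambda)-\widehat{\rm VAR}(\lambda,2\lambda)\},$$
$$\hat V(\lambda)=\frac{-\hat u(\lambda)+14\hat u(2\lambda)-56\hat u(4\lambda)+64\hat u(8\lambda)}{21}.\tag{2.1}$$
The first step removes the bias caused by the finite deletion size. The weights in the second step sum to one and annihilate $\lambda^{-1},\lambda^{-2},\lambda^{-3}$.

Set $\hat{\mathcal C}=\{2\hat B(\lambda)^2/\hat V(\lambda)\}^{1/3}$ if $\hat V(\lambda)>0$, and $\hat{\mathcal C}=1$ otherwise. The selector $\hat\ell_n$ is a positive integer nearest to $\hat{\mathcal C}n^{1/3}$.

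The pilot length can be chosen from the data. Let $\mathcal G_n=\{1,2,4,\dots\}\cap[1,n^{1/3}]$. Define $\hat\lambda$ as the smallest $\lambda\in\mathcal G_n$ such that
$$|\hat B(\lambda)-\hat B(\lambda')|+|\hat V(\lambda)-\hat V(\lambda')|\le(\lambda')^{3/2}n^{-1/2}\log n\quad\text{for all }\lambda'\in\mathcal G_n,\ \lambda'>\lambda.\tag{2.2}$$

**Remark 1.** The method is general in the same sense as NPPI. It uses only bootstrap and JAB values, and it is the same algorithm for both functionals. The combination in $\hat u$ is the flat-top correction of Politis and Romano [17]. Formula (2.1) is Richardson extrapolation, which Bickel and Yahav [1] used in another bootstrap problem. Rule (2.2) is Lepski's method [12]. The fact that makes four scales enough for every $s$ is Lemma 2(ii) below.

## 3. Results on the expansion of the MSE

### 3.1. Assumptions

Fix $s>1$ and $A>0$.

**Condition $D$.** The function $H$ has continuous derivatives of order 3 (variance) or 4 (bias). These are bounded by a constant times $1+\|x\|^{a_0}$, for an integer $a_0\ge0$. We put $q=12+4a_0$.

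**Condition $C_s$.** We have $\|\mu\|\le A$ and $E\|X_0\|^q<\infty$. For $2\le j\le q$,
$$\sum_{t_2,\dots,t_j}\big(1+\operatorname{diam}\{0,t_2,\dots,t_j\}\big)^{s_j}\,\|\operatorname{cum}(Z_0,Z_{t_2},\dots,Z_{t_j})\|\le A,$$
where $s_j=s$ for $j\le4$ and $s_j=0$ for $j>4$.

**Condition $S$.** We have $V_0\ge A^{-1}$ and $K^{-1}+A^{-1}\le\mathcal C_0\le K-A^{-1}$.

Condition $D$ is assumed throughout. Let $\mathcal P_s$ be the class of process laws satisfying Conditions $C_s$ and $S$. All constants and all $O,o,O_P,o_P$ terms are uniform over $\mathcal P_s$.

**Remark 2.** The weakest dependence assumption in [15] is that, for some $\delta>0$,
$$E\|X_0\|^{q+\delta}<\infty,\qquad\sum_kk^{q-1}\alpha(k)^{\delta/(q+\delta)}<\infty,\tag{3.1}$$
where $\alpha(\cdot)$ is the strong mixing coefficient. This implies Condition $C_9$ for large $A$. Indeed, by the covariance inequality for mixing processes, a cumulant of order $j\le q$ whose time points have largest gap $g$ is $O(\alpha(g)^{\delta/(q+\delta)})$. Up to translation there are $O(g^{j-2})$ such configurations, each of diameter $O(g)$. Finally, $j-2+s_j\le q-1$ when $s=9$.

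### 3.2. Main results

Put $t_\ell=\sum_{|k|>\ell}(|k|-\ell)\operatorname{tr}\{QR(k)\}$.

**Theorem 1.** *Let $s>1$.*

(i) *There are bounded quantities $v_0,c_0$, not depending on $n$ or $\ell$, such that uniformly in $\ell\in\mathcal J_n$,*
$$\operatorname{MSE}_n(\ell)=\frac{(B_0-t_\ell)^2}{\ell^2}+\frac{V_0\ell}n+\frac{2B_0\varphi+v_0}n+\frac{c_0}{n\ell}+\Big(\varphi^2-\frac{3V_0}4\Big)\frac{\ell^2}{n^2}+O(n^{-(2+s)/3})+o(n^{-4/3}).$$

(ii) $|\ell_n^{\rm opt}-\ell_n^0|\le\frac12+O(n^{(2-s)/3})+o(1)$.

The second difference of $f_n$ on $\mathcal J_n$ has order $n^{-4/3}$. An $O(n^{-4/3})$ remainder therefore cannot separate neighbouring block lengths, but an $o(n^{-4/3})$ remainder can. The constant $v_0$ is identified in Lemma 2. For the variance of a scalar sample mean,
$$v_0=\sum_{t_2,t_3,t_4}\operatorname{cum}(Z_0,Z_{t_2},Z_{t_3},Z_{t_4}).\tag{3.2}$$

## 4. Results on the extrapolated NPPI method

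Write
$$\epsilon_n=n^{-(s-1)/(2s+1)},\qquad\text{so that}\qquad n^{1/3}\epsilon_n=n^{(4-s)/(6s+3)}.$$

**Theorem 2.** *Let $s>1$. Either take a deterministic pilot length $\lambda\asymp n^{1/(2s+1)}$ and put $L_n=1$, or take $\lambda=\hat\lambda$ and put $L_n=\log n$. Then the following hold uniformly over $\mathcal P_s$.*

(i) $\hat{\mathcal C}-\mathcal C_0=O_P(L_n\epsilon_n)$.

(ii) *If $s\le4$, then $\hat\ell_n-\ell_n^{\rm opt}=O_P(L_nn^{(4-s)/(6s+3)})$.*

(iii) *If $s>4$, then $P(|\hat\ell_n-\ell_n^{\rm opt}|\le1)\to1$, and for every $\eta>0$,*
$$\sup\big\{P(\hat\ell_n\ne\ell_n^{\rm opt}):\ P\in\mathcal P_s,\ \operatorname{dist}(\ell_n^0,\mathbb Z+\tfrac12)\ge\eta\big\}\to0.$$
*Moreover, $\operatorname{MSE}_n(\hat\ell_n)/\operatorname{MSE}_n(\ell_n^{\rm opt})=1+o_P(n^{-2/3})$.*

The rule $\hat\lambda$ does not involve $s$. Thus a single selector achieves exact recovery for all $s>4$. It also estimates $\mathcal C_0$ at rate $n^{-1/2+\varepsilon}$, for every $\varepsilon>0$, when the process belongs to all the classes. In the setting of [15] we obtain the following.

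**Corollary 1.** *Assume Condition $D$, (3.1), $V_0>0$ and $K^{-1}<\mathcal C_0<K$, and take $\lambda=\hat\lambda$. Then*
$$\hat{\mathcal C}-\mathcal C_0=O_P(n^{-8/19}\log n),\qquad P(|\hat\ell_n-\ell_n^{\rm opt}|\le1)\to1.$$
*There is also a set $\mathcal N\subset\mathbb N$ of density one such that $P(\hat\ell_n=\ell_n^{\rm opt})\to1$ as $n\to\infty$ in $\mathcal N$.*

## 5. Results on lower bounds

The infima below are over all estimators based on $X_1,\dots,X_n$, whether general or not.

**Theorem 3.** *Let $s>1$, suppose that $Q(\cdot)$ is not identically zero, and let $A$ be large enough.*

(i) *For every $L>0$,*
$$\liminf_{n}\ \inf_{\tilde{\mathcal C}}\ \sup_{P\in\mathcal P_s}P(|\tilde{\mathcal C}-\mathcal C_0|>L\epsilon_n)>0.$$

(ii) *If $s\le4$, then for every $L>0$,*
$$\liminf_{n}\ \inf_{\tilde\ell}\ \sup_{P\in\mathcal P_s}P\big(|\tilde\ell-\ell_n^{\rm opt}|>Ln^{(4-s)/(6s+3)}\big)>0.$$

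(iii) *For all large $n$, $\inf_{\tilde\ell}\sup_{P\in\mathcal P_s}P(\tilde\ell\ne\ell_n^{\rm opt})\ge\frac12$.*

Hence the rates in Theorem 2(i) and (ii) with $L_n=1$ are minimax. For $s\le4$, no selector is uniformly within a fixed distance of $\ell_n^{\rm opt}$ with probability tending to one. Part (iii) shows that the exclusion of half-integers in Theorem 2(iii) cannot be dropped.

## 6. Comparison with existing methods and concluding remarks

The term $v_0/n$ is missing from Theorem 1(i) and display (7.6) of [15]. It does not move the minimizer of the MSE, but it does affect the NPPI method.

**Proposition 1.** *Let $s\ge3$ and $\ell_2\asymp n^{1/7}$.*

(i) *If $\ell_1\asymp n^{1/7}$ and $m\asymp n^{3/7}$, then*
$$\frac{\hat\ell_{\rm NPPI}-\ell_n^{\rm opt}}{\ell_n^{\rm opt}}=-\frac{v_0}{3V_0\ell_1}+O_P(n^{-2/7}).$$

(ii) *If $\ell_1\asymp n^{1/4}$ and $m\asymp n^{1/2}$, the relative error is $O_P(n^{-1/4})$.*

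The tuning in (i) is the one for which Corollary 2 of [15] asserts the rate $n^{-2/7}$. That rate holds when $v_0=0$. Otherwise the error has exact order $n^{-1/7}$. For example, let $H(x)=x$ and $X_t=\varepsilon_t+\varepsilon_{t-1}/2$, where the $\varepsilon_t$ are independent symmetric signs. This process satisfies the conditions of [15], and (3.2) gives $v_0=-2(3/2)^4$.

**Table 1.** Relative error $|\hat\ell-\ell_n^{\rm opt}|/\ell_n^{\rm opt}$ for variance estimation, under the conditions of [15].

| Method | General | Rate | Reference |
|---|---|---|---|
| HHJ | yes | $O_P(n^{-1/6})$ | [15] |
| NPPI | yes | $O_P(n^{-1/4})$; $O_P(n^{-2/7})$ if $v_0=0$ | Proposition 1 |
| BK | no | $O_P(n^{-2/7})$ | [3], as reported in [15] |
| PW | no | $O_P(n^{-1/3})$ | [15] |
| Extrapolated NPPI | yes | $O_P(n^{-1/3})$ for all $n$; zero with probability tending to one for $n\in\mathcal N$ | Corollary 1 |

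Politis and White [18] already gave rates faster than $n^{-1/3}$ for estimating the *approximation* $\ell_n^0$ with their formula-based method; see [15, Remark 5]. By Theorem 1, for $s>2$ any estimator of $\mathcal C_0$ with error $o_P(n^{-1/3})$ yields exact recovery after rounding, away from half-integers. Theorem 2 shows that the formulas are not needed for this, and Theorem 3 shows that knowing them cannot improve the minimax rate.

Our results are asymptotic and, as in [15], ignore Monte Carlo error. We do not claim that the factor $\log n$ for the data-driven pilot is optimal. Distribution functions and quantiles, whose optimal block lengths can have other orders, are not covered.

## 7. Additional results and proofs

Throughout, $n$ is large, $1\le\ell\le\max(8,K)n^{1/3}$, and $C$ is a generic constant. Put $h(z)=H(\mu+z)-H(\mu)$, and let $h_j$ be the array of its $j$th derivatives at $0$. Define
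$$S_i=Z_i+\dots+Z_{i+\ell-1},\qquad w(k)=(1-|k|/\ell)_+,$$
$$R_\ell(j)=\ell^{-1}ES_jS_0'=\sum_kw(j-k)R(k),\qquad\Sigma_\ell=R_\ell(0).$$
Since $w(k)=1-|k|/\ell+(|k|-\ell)_+/\ell$, we have $\Sigma_\ell=\Sigma-\ell^{-1}\sum_k|k|R(k)+O(\ell^{-s})$ and
$$\beta_\ell:=\operatorname{tr}(Q\Sigma_\ell)-\varphi=-\frac{B_0-t_\ell}\ell,\qquad t_\ell=O(\ell^{1-s}),\qquad t_{\ell+1}-t_\ell=O(\ell^{-s}).\tag{7.1}$$

For a symmetric matrix $\Omega$, let $a(\Omega)$ be the gradient of $x\mapsto\operatorname{tr}\{Q(x)\Omega\}$ at $\mu$. Thus $a(\Omega)=2h_2\Omega h_1$ for the variance, and $a(\Omega)=\frac12h_3[\Omega,\cdot]$ for the bias. The linear part of $\hat\varphi_n(\ell)$ will be the average of the centred stationary sequence
$$U_i=\ell^{-1}S_i'QS_i-\operatorname{tr}(Q\Sigma_\ell)+\ell^{-1}a(\Sigma_\ell)'S_i.$$
Write $\gamma_\ell(j)=\operatorname{Cov}(U_0,U_j)$ and $v(\ell)=\sum_j\gamma_\ell(j)$.

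### 7.1. Moment bounds and the variance function

**Lemma 1.** (i) *Let $Y_1,\dots,Y_j$, with $2\le j\le q$, be finite sums $\sum_tc_t'Z_t$ with $\|c_t\|\le1$. If $Y_1$ has at most $r$ terms, then $|\operatorname{cum}(Y_1,\dots,Y_j)|\le Cr$ and $\|Y_1\|_q\le Cr^{1/2}$.*

(ii) *Let $P_i^{(1)},\dots,P_i^{(j)}$ be fixed monomials in the coordinates of $\ell^{-1/2}S_i$, of total degree at most $q$. Then*
$$\sum_{i_2,\dots,i_j}|\operatorname{cum}(P_0^{(1)},P_{i_2}^{(2)},\dots,P_{i_j}^{(j)})|\le C\ell^{j-1}.$$
*Consequently, if $P_i$ has degree $e$, if $j$ is even with $je\le q$, and if $|\pi_i|\le C/n$, then $\|\sum_{i=1}^N\pi_i(P_i-EP_i)\|_j\le C(\ell/n)^{1/2}$.*

*Proof.* Part (i) follows from multilinearity, Condition $C_s$ and the formula for moments in terms of cumulants.

For (ii), fix the residues of $i_2,\dots,i_j$ modulo $\ell$, which can be done in $\ell^{j-1}$ ways. Blocks with a given residue tile $\mathbb Z$. Hence the absolute joint cumulant of $e\ge2$ normalized block sums, summed over the positions of all but one of them, is at most $C\ell^{1-e/2}\le C$.

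By the Leonov–Shiryaev formula [2, Theorem 2.3.2], a cumulant of products is a sum, over indecomposable partitions, of products of such cumulants. Indecomposability lets us order the cells so that the first meets the row $P^{(1)}$ and each later cell meets a row met earlier. Summing over the new positions, from the last cell to the first, gives a bounded total.

Finally, the $j'$th cumulant of the weighted sum is $O((\ell/n)^{j'-1})$ for $2\le j'\le j$. This gives the moment bound. ∎

Put $p=3+a_0$, so that $q=4p$. Write $[\varepsilon]_j$ for any random array with $L^{q/j}$ norm at most $C\varepsilon$, the norm being taken over both the data and the resampling. Hölder's inequality gives $[\varepsilon]_j[\varepsilon']_{j'}=[\varepsilon\varepsilon']_{j+j'}$, and conditional expectations preserve these bounds. Note that $[\varepsilon]_{2p}$ is a bound in $L^2$.

Suppose that blocks are drawn with deterministic probabilities $\pi_i\le C/n$, and let $\nu=\sum_i\pi_iS_i$. Lemma 1 gives
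$$S_i=[\ell^{1/2}]_1,\qquad\nu/\ell=[n^{-1/2}]_1,\qquad\sum_i\pi_i\ell^{-1}S_iS_i'=\Sigma_\ell+[(\ell/n)^{1/2}]_2.\tag{7.2}$$
By the conditional Marcinkiewicz–Zygmund inequality, the sum of $b$ or $b-1$ draws from the $S_i$, divided by $n_1$, is $[n^{-1/2}]_1$.

**Lemma 2.** (i) *Uniformly in $j$, $\gamma_\ell(j)=\frac32V_0w(j)^2+O(\ell^{-1})$. For $m\ge2\ell$, $\sum_{|j|\ge m}|\gamma_\ell(j)|\le C\ell m^{-s}$.*

(ii) *There are bounded $v_0,v_1,v_2$, not depending on $\ell$, such that*
$$v(\ell)/\ell=V_0+v_0\ell^{-1}+v_1\ell^{-2}+v_2\ell^{-3}+O(\ell^{-s}).$$

*Proof.* We have
$$\gamma_\ell(j)=2\operatorname{tr}\{QR_\ell(j)QR_\ell(j)'\}+\gamma_\ell^\circ(j).$$
Here $\ell^2\gamma_\ell^\circ(j)$ is a bounded linear combination of cumulants, of orders 2, 3 and 4, of coordinates of $S_0$ and $S_j$, each involving both blocks. Lemma 1(i) gives $\gamma_\ell^\circ(j)=O(\ell^{-1})$. Since $w$ is $\ell^{-1}$-Lipschitz, $R_\ell(j)=w(j)\Sigma+O(\ell^{-1})$. This proves the first claim.

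If $|j|\ge m\ge2\ell$, the two blocks are more than $m/2$ apart. Each time point lies in $\ell$ blocks, so Condition $C_s$ gives
$$\sum_{|j|\ge m}\|R_\ell(j)\|\le C\ell m^{-s},\qquad\sum_{|j|\ge m}|\gamma_\ell^\circ(j)|\le Cm^{-s}.$$
As $R_\ell$ is bounded, (i) follows.

For (ii), let $\kappa^Q(t_1,\dots,t_4)$ be the cumulant array of $Z_{t_1},\dots,Z_{t_4}$, contracted with $Q$ in its first two and in its last two indices. Counting the blocks that contain a given pair of time points gives
$$\begin{aligned}v(\ell)={}&2\sum_{k,k'}(w*w)(k-k')\operatorname{tr}\{QR(k)QR(k')'\}+\sum_{k,k',j}w(k)w(k')\kappa^Q(0,k,j,j+k')\\&+2\sum_{k,j}w(k)\operatorname{Cov}\{Z_0'QZ_k,a(\Sigma_\ell)'Z_j\}+a(\Sigma_\ell)'\Sigma\,a(\Sigma_\ell).\end{aligned}\tag{7.3}$$
For $|j|\le\ell$,
$$\ell^{-1}(w*w)(j)=\frac23+\frac{1/3-j^2}{\ell^2}+\frac{|j|^3-|j|}{2\ell^3}.\tag{7.4}$$
Indeed, both sides are even, they agree at $j=0$, and both have second difference $-2\ell^{-2}+3|j|\ell^{-3}$ for $|j|<\ell$.

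We use the following truncation fact. Suppose that $\sum_\tau(1+r_\tau)^s|\kappa_\tau|\le C$. Suppose also that $g_\ell(\tau)$ is bounded and, whenever $r_\tau\le\ell$, equals a polynomial $\sum_ig^{(i)}(\tau)\ell^{-i}$ of fixed degree with $|g^{(i)}(\tau)|\le C(1+r_\tau)^i$. Then
$$\sum_\tau g_\ell(\tau)\kappa_\tau=\sum_{i\le s}\ell^{-i}\sum_\tau g^{(i)}(\tau)\kappa_\tau+O(\ell^{-s}).$$
To see this, discard the terms with $r_\tau>\ell$, delete the powers $i>s$, and restore the terms with $r_\tau>\ell$ for the powers $i\le s$. Each step costs $O(\ell^{-s})$.

Apply this to the first sum in (7.3), divided by $\ell$, with $r_\tau=|k|+|k'|$. By (7.4), the result is $V_0$ plus multiples of $\ell^{-2}$ and $\ell^{-3}$, up to $O(\ell^{-s})$. Apply it to the next two sums with $r_\tau$ the diameter, and insert the expansion of $\Sigma_\ell$. The last three terms of (7.3) then form a quadratic polynomial in $\ell^{-1}$, up to $O(\ell^{-s})$. This proves (ii). The constant $v_0$ is the value of those three terms with $w\equiv1$ and $\Sigma_\ell=\Sigma$, which gives (3.2). ∎

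Part (i) implies
$$\sum_j|j||\gamma_\ell(j)|\le C\ell^2,\qquad\sum_j\min(|j|,N)\gamma_\ell(j)=\tfrac14V_0\ell^2+O(\ell).\tag{7.5}$$

### 7.2. Expansions of the bootstrap and JAB estimators

With sums over $1\le i\le N$, put
$$\hat\mu=\frac1{N\ell}\sum S_i,\qquad\Delta=\frac1N\sum(\ell^{-1}S_iS_i'-\Sigma_\ell),\qquad\bar U=\frac1N\sum U_i,$$
and let $\Lambda=\ell\hat\mu'Q\hat\mu$ and $\Pi=a(\Delta)'\hat\mu$. Lemma 1 gives
$$\|\bar U\|_4\le C(\ell/n)^{1/2},\qquad\|\Lambda\|_2\le C\ell/n,\qquad\|\Pi\|_2\le C\ell^{1/2}/n.\tag{7.6}$$

**Lemma 3.** *We have*
$$\hat\varphi_n(\ell)-\varphi=\beta_\ell+\bar U-\Lambda+\Pi+\varrho/n,\qquad\|\varrho\|_2\le C.$$
*There are a bounded number $c$ and a bounded symmetric matrix $\Gamma$, not depending on $n$ or $\ell$, such that $\|\varrho-c-n\hat\mu'\Gamma\hat\mu\|_{4/3}\to0$ uniformly in $\ell\in\mathcal J_n$.*

*Proof.* Let $\xi^*=\ell^{-1/2}(S^*-\ell\hat\mu)$, where $S^*$ is one draw from $S_1,\dots,S_N$. Put
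$$\hat\Sigma=E_*\xi^*\xi^{*\prime}=\Sigma_\ell+\Delta-\ell\hat\mu\hat\mu',\qquad\hat\kappa=\ell^{1/2}E_*(\xi^*)^{\otimes3}.$$
By Lemma 1, $\|\hat\kappa-\ell^{-1}ES_0^{\otimes3}\|_2\le C\ell n^{-1/2}$. So $\hat\kappa$ is bounded in $L^2$. For $\ell\in\mathcal J_n$ it converges in probability to $\kappa=\sum_{t,u}\operatorname{cum}(Z_0,Z_t,Z_u)$.

Write $T=n_1^{1/2}(\bar X^*-\mu)=G+W$, where $G=n_1^{1/2}\hat\mu$. Then $T$, $G$ and $W$ are $[1]_1$, and
$$E_*W=0,\qquad E_*WW'=\hat\Sigma,\qquad E_*W^{\otimes3}=n_1^{-1/2}\hat\kappa.$$
We claim that
$$\hat\varphi_n(\ell)=\operatorname{tr}(Q\hat\Sigma)+a(\hat\Sigma)'\hat\mu+\varrho_1/n_1,\qquad\|\varrho_1\|_2\le C.\tag{7.7}$$

For the variance, Taylor's theorem gives
$$n_1^{1/2}h(n_1^{-1/2}T)=h_1'T+\tfrac12n_1^{-1/2}h_2[T,T]+n_1^{-1}\Psi.$$
Here $\Psi=[1]_p$ is bounded in $L^4$, and $\Psi=\frac16h_3[T,T,T]+o_P(1)$ by continuity of the third derivatives. Taking conditional variances gives (7.7) with
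$$\varrho_1=(h_1\otimes h_2)[\hat\kappa]+\tfrac14\operatorname{Var}_*h_2[T,T]+2\operatorname{Cov}_*(h_1'W,\Psi)+n_1^{-1/2}\operatorname{Cov}_*(h_2[T,T],\Psi)+n_1^{-1}\operatorname{Var}_*\Psi.$$

For the bias, let $\Psi_4(y)$ be $n_1^2$ times the difference between $h$ and its cubic Taylor polynomial, evaluated at $n_1^{-1/2}y$. For $y=T$ or $y=G$, it is $[1]_{p+1}$ and equals $\frac1{24}h_4[y,y,y,y]+o_P(1)$. Then (7.7) holds with
$$\varrho_1=\tfrac16h_3[\hat\kappa]+E_*\Psi_4(T)-\Psi_4(G).$$

Now let $\ell\in\mathcal J_n$. The moment bounds allow us to replace $\Psi$ and $\Psi_4$ by their leading terms, at a cost of $o_P(1)$ in $\varrho_1$. The conditional cumulants of $W$ of orders 3 and 4 are $O_P(b^{-1/2})$, and $\hat\Sigma=\Sigma+o_P(1)$. So the conditional moments of $W$ up to order 4 may be replaced by those of $N(0,\Sigma)$. The odd moments then vanish, and in both cases $\varrho_1=c+G'\Gamma G+o_P(1)$.

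Finally, insert the expression for $\hat\Sigma$ into (7.7). This gives the stated decomposition with
$$\varrho=(n/n_1)\varrho_1-n\ell\,a(\hat\mu\hat\mu')'\hat\mu.$$
The last term is $O(\ell n^{-1/2})$ in $L^2$. Convergence in probability and boundedness in $L^2$ imply convergence in $L^{4/3}$. ∎

**Lemma 4.** *For $2\ell\le m\le n/4$,*
$$E\Big|n\widehat{\rm VAR}(\ell,m)-\sum_j(1-|j|/m)_+\gamma_\ell(j)\Big|\le C\ell(m/n)^{1/2}.$$

*Proof.* We first show that
$$d_i=m^{-1}\sum_{j=i}^{i+m-1}U_j+e_i,\qquad\|e_i\|_2\le C(\ell/n)^{1/2}.\tag{7.8}$$
Let $F$, $F^{(i)}$ and $F^\circ$ be the empirical distributions of all, of the retained, and of the deleted block sums. Then $F-F^{(i)}=\frac m{N-m}(F^\circ-F)$.

For $0\le u\le1$, let $E_u$ denote resampling from $F_u=F^{(i)}+u(F-F^{(i)})$. Its weights are deterministic and at most $C/n$. Let $\nu$ be the mean of $F_u$, let $c_u=E_uh(\bar X^*-\mu)$, and let $\Theta$ be the sum of $b-1$ draws divided by $n_1$. Differentiating the bootstrap estimator along $F_u$ gives
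$$d_i=\int_0^1\!\!\int\psi_u\,d(F^\circ-F)\,du,\qquad\psi_u(x)=\frac{n_1^2}\ell E_ug(\Theta+x/n_1)-\frac{\zeta'x}\ell.\tag{7.9}$$
For the variance, $g=(h-c_u)^2$ and $\zeta=0$; the derivative of $c_u$ does not contribute, because $c_u$ minimizes the expected squared deviation. For the bias, $g=h$ and $\zeta=n_1\nabla h(\nu/\ell)$.

Expand $\psi_u$ in $x$ to second order. The third derivatives of $g$ are $[1]_{2p-3}$, uniformly on the segment from $\Theta$ to $\Theta+S_j/n_1$. Hence
$$\psi_u(S_j)=\psi_u(0)+\ell^{-1}(\hat a'S_j+S_j'\hat QS_j)+[\ell^{1/2}/n]_{2p},\tag{7.10}$$
where $\hat a=n_1E_u\nabla g(\Theta)-\zeta$ and $\hat Q=\frac12E_u\nabla^2g(\Theta)$. We claim that
$$\hat Q=Q+[n^{-1/2}]_{2p-2},\qquad\hat a=a(\Sigma_\ell)+[\ell n^{-1/2}]_{2p-1}.\tag{7.11}$$
In both cases we use the following consequences of (7.2):
$$\Theta=[n^{-1/2}]_1,\qquad\nu=[\ell n^{-1/2}]_1,\qquad n_1\operatorname{Var}_u\Theta=\Sigma_\ell+[(\ell/n)^{1/2}]_2.$$

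*Variance.* We have $h(\Theta)=h_1'\Theta+[n^{-1}]_p$, $\nabla h(\Theta)=h_1+h_2\Theta+[n^{-1}]_{p-1}$, $\nabla^2h(\Theta)=[1]_{p-2}$ and $c_u=[n^{-1/2}]_p$. Since $\frac12\nabla^2g=\nabla h\nabla h'+(h-c_u)\nabla^2h$, the claim for $\hat Q$ follows. Next,
$$\hat a=2n_1\operatorname{Cov}_u\{h(\Theta),\nabla h(\Theta)\}-2n_1\{c_u-E_uh(\Theta)\}E_u\nabla h(\Theta).$$
The first term is $a(n_1\operatorname{Var}_u\Theta)+[n^{-1/2}]_{2p-1}$. For the second, expand in the one omitted draw, which is conditionally independent of $\Theta$. This gives
$$n_1\{c_u-E_uh(\Theta)\}=\nu'E_u\nabla h(\Theta)+[\ell/n]_p=[\ell n^{-1/2}]_p.$$
The claim for $\hat a$ follows.

*Bias.* Here $\nabla^2h(\Theta)=h_2+[n^{-1/2}]_{p-1}$, which gives the claim for $\hat Q$. For $z=\Theta$ and for $z=\nu/\ell$,
$$\nabla h(z)=h_1+h_2z+\tfrac12h_3[z,z,\cdot]+[n^{-3/2}]_p.$$
Since $E_u\Theta=(1-b^{-1})\nu/\ell$, it follows that
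$$\hat a=-h_2\nu+a(n_1\operatorname{Var}_u\Theta)+[\ell/n]_2+[n^{-1/2}]_p.$$
This completes the proof of (7.11).

By (7.10) and (7.11),
$$\psi_u(S_j)=\psi_u(0)+\operatorname{tr}(Q\Sigma_\ell)+U_j+[(\ell/n)^{1/2}]_{2p},$$
uniformly in $i,j,u$. Terms not depending on $j$ cancel in (7.9). Using (7.6) to absorb $\bar U$ into $e_i$, we obtain (7.8).

Put $\eta_i=m^{-1/2}\sum_{j=i}^{i+m-1}U_j$. Then $E\eta_i^2=\sum_j(1-|j|/m)_+\gamma_\ell(j)\le C\ell$. By (7.8) and the Cauchy–Schwarz inequality, $n\widehat{\rm VAR}(\ell,m)$ differs from the average of the $\eta_i^2$ by $O(\ell(m/n)^{1/2})$ in $L^1$. Lemma 1(ii) gives
$$\sum_i|\operatorname{Cov}(\eta_0^2,\eta_i^2)|\le\sum_i|\operatorname{cum}(\eta_0,\eta_0,\eta_i,\eta_i)|+2\sum_i\operatorname{Cov}(\eta_0,\eta_i)^2\le C(\ell^3+m\ell^2).$$
So this average has variance $O(\ell^2m/n)$, and the lemma follows. ∎

### 7.3. Proofs of the main results

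**Proof of Theorem 1.** Let $\ell\in\mathcal J_n$. We can write $\hat\mu=N^{-1}\sum_{t=1}^n\omega_tZ_t$, where $0\le\omega_t\le1$ and $\omega_t=1$ for $\ell\le t\le N$. Hence $\operatorname{Var}\hat\mu=\Sigma/n+O(\ell/n^2)$. For $2\ell\le i\le N-2\ell$, Condition $C_s$ gives
$$(n/\ell)ES_i\hat\mu'=\Sigma+o(1),\qquad(n/\ell)\operatorname{cum}(S_i,S_i,\hat\mu)=\kappa+o(1).$$
For the other $O(\ell)$ values of $i$, the left sides are bounded.

It follows that $E\Lambda=\varphi\ell/n+o(n^{-1})$, and that $nE\Pi$ converges to a bounded limit. By Lemma 3, so does $E\varrho$. Thus, for a bounded $c_1$,
$$E\hat\varphi_n(\ell)-\varphi=\beta_\ell-\varphi\ell/n+c_1/n+o(n^{-1}).\tag{7.12}$$

Next, expand $\operatorname{Cov}(U_i,\hat\mu'\Omega\hat\mu)$ in cumulants, for a bounded symmetric matrix $\Omega$. The cumulants of orders 3 and 4 contribute $O(n^{-2})$ by Lemma 1(i). Therefore
$$\operatorname{Cov}(\bar U,\hat\mu'\Omega\hat\mu)=2\ell n^{-2}\{\operatorname{tr}(Q\Sigma\Omega\Sigma)+o(1)\}.\tag{7.13}$$
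Up to errors $o(n^{-4/3})$, we now have
$$\operatorname{Var}\bar U=\frac{v(\ell)}N-\frac1{N^2}\sum_j\min(|j|,N)\gamma_\ell(j)=\frac{v(\ell)}n+\frac{3V_0\ell^2}{4n^2},$$
$$\operatorname{Cov}(\bar U,\Lambda)=\frac{3V_0\ell^2}{2n^2},\qquad\operatorname{Var}\Lambda=\frac{3V_0\ell^2}{2n^2}.$$
The first formula uses (7.5) and Lemma 2(ii). The second uses (7.13). The third uses the formula for $\operatorname{Var}\hat\mu$ and the fact that the fourth cumulants of $\hat\mu$ are $O(n^{-3})$.

The remaining covariances are negligible:

- $\operatorname{Cov}(\bar U,\Pi)$ is a combination of third joint cumulants of $\bar U$, $\Delta$ and $\hat\mu$. By Lemma 1(ii), it is $O(\ell^{-1/2}(\ell/n)^2)=O(n^{-3/2})$.
- $\operatorname{Cov}(\bar U,\varrho/n)=o(n^{-4/3})$, by Lemma 3, (7.13) with $\Omega=\Gamma$, and Hölder's inequality with exponents $4$ and $4/3$.
- All other terms are $O(n^{-3/2})$, by (7.6).

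Hence
$$\operatorname{Var}\hat\varphi_n(\ell)=v(\ell)/n-\tfrac34V_0\ell^2/n^2+o(n^{-4/3}).$$
Add the square of (7.12), and use (7.1) and Lemma 2(ii). This proves (i), with $c_0=v_1-2B_0c_1$.

For (ii), take differences in (i). By (7.1), the contribution of $t_\ell$ is $O(\ell^{-s-2})$. The terms in $(n\ell)^{-1}$ and $\ell^2/n^2$ contribute $O(n^{-5/3})$. So, when $\ell,\ell+1\in\mathcal J_n$,
$$\operatorname{MSE}_n(\ell+1)-\operatorname{MSE}_n(\ell)=f_n'(\ell+\tfrac12)+O(n^{-(2+s)/3})+o(n^{-4/3}).\tag{7.14}$$
Now $f_n'(x)=V_0n^{-1}\{1-(\ell_n^0/x)^3\}$. For $x\asymp n^{1/3}$, this has the sign of $x-\ell_n^0$ and has exact order $n^{-4/3}|x-\ell_n^0|$.

Hence there is a $\delta_n=O(n^{(2-s)/3})+o(1)$ such that (7.14) has the sign of $\ell+\frac12-\ell_n^0$ whenever $|\ell+\frac12-\ell_n^0|>\delta_n$. Any $\ell\in\mathcal J_n$ with $|\ell-\ell_n^0|>\frac12+\delta_n$ is then improved by one step towards $\ell_n^0$. That step stays in $\mathcal J_n$ by Condition $S$. This proves (ii). ∎

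**Proof of Theorem 2.** Let $1\le\lambda\le n^{1/3}$. Lemma 3, (7.1) and (7.6) give
$$\|\hat B(\lambda)-B_0\|_2\le C(\lambda^{1-s}+\lambda^{3/2}n^{-1/2}).\tag{7.15}$$
The weight $2(1-|j|/(4\ell))_+-(1-|j|/(2\ell))_+$ lies in $[0,1]$ and equals one for $|j|\le2\ell$. So Lemmas 4 and 2(i) give
$$E|\hat u(\ell)-v(\ell)/\ell|\le C\{\ell^{-s}+(\ell/n)^{1/2}\}.$$
The weights in (2.1) remove the three middle terms in Lemma 2(ii). Therefore
$$E|\hat V(\lambda)-V_0|\le C\{\lambda^{-s}+(\lambda/n)^{1/2}\}.\tag{7.16}$$
For $\lambda\asymp n^{1/(2s+1)}$, both bounds are $O(\epsilon_n)$. On $\mathcal P_s$, the quantities $|B_0|$ and $V_0$ are bounded and bounded away from zero. This proves (i) for the deterministic pilot.

For the data-driven pilot, put $\theta_\lambda=\lambda^{3/2}n^{-1/2}\log n$. Let $\lambda_*$ be the largest element of $\mathcal G_n$ not exceeding $n^{1/(2s+1)}$. For $\lambda\ge\lambda_*$, the second terms in (7.15) and (7.16) dominate, up to a constant.

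Let $\mathcal E$ be the event that both errors are at most $\theta_\lambda/4$ for every $\lambda\in\mathcal G_n$ with $\lambda\ge\lambda_*$. The Chebyshev and Markov inequalities give
$$P(\mathcal E^c)\le C\sum_{\lambda\in\mathcal G_n}\{(\log n)^{-2}+(\lambda\log n)^{-1}\}\le C/\log n.$$
On $\mathcal E$, the value $\lambda_*$ satisfies (2.2), so $\hat\lambda\le\lambda_*$. Applying (2.2) to $\hat\lambda$ gives
$$|\hat B(\hat\lambda)-B_0|+|\hat V(\hat\lambda)-V_0|\le\tfrac32\theta_{\lambda_*}\le\tfrac32\epsilon_n\log n.$$
This completes (i).

Part (i) implies
$$|\hat\ell_n-\ell_n^0|\le\tfrac12+O_P(L_nn^{(4-s)/(6s+3)}).$$
For $s>1$ we have $(2-s)/3<(4-s)/(6s+3)$. So (ii) follows from Theorem 1(ii).

If $s>4$, both integers $\hat\ell_n$ and $\ell_n^{\rm opt}$ are within $\frac12+o_P(1)$ of $\ell_n^0$. Up to an event of vanishing probability, they are therefore equal, or adjacent with midpoint $\ell_n^0+o_P(1)$. This gives the first two claims of (iii). In the adjacent case, (7.14) shows that their MSEs differ by $o_P(n^{-4/3})$. Since $\operatorname{MSE}_n(\ell_n^{\rm opt})\asymp n^{-2/3}$, the last claim follows. ∎

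**Proof of Corollary 1.** By Remark 2, the process lies in $\mathcal P_9$ for large $A$, and $\epsilon_n=n^{-8/19}$. This gives the first two claims.

The sequence $\mathcal C_0n^{1/3}$ is uniformly distributed modulo one, by Fejér's theorem [7, Chapter 1]. So for $0<\eta<\frac12$, the set of $n$ with $\operatorname{dist}(\ell_n^0,\mathbb Z+\frac12)<\eta$ has density $2\eta$. By Theorem 2(iii), the Cesàro means of $P(\hat\ell_n\ne\ell_n^{\rm opt})$ tend to zero. A bounded non-negative sequence with this property tends to zero along a set of density one. ∎

**Proof of Theorem 3.** We use the two-point method. Choose $\mu$ and $e\in\mathbb R^d$ with $|e'Q(\mu)e|=1$. Let $X_t=\mu+eY_t$, where $Y_t$ is a centred Gaussian sequence with autocovariance $r$. Cumulants of order above two vanish, and
$$\mathcal C_0^3=\frac32\Big(\frac{\sum_k|k|r(k)}{\sum_kr(k)}\Big)^2.$$

Under $P_0$, take $r_0(0)=1$, $r_0(\pm1)=\vartheta$ and $r_0(k)=0$ otherwise. Choose $\vartheta\in(-\frac12,0)$ so that $\mathcal C_0=1$. The Fourier series of $r_0$ is at least $1+2\vartheta>0$. Under $P_1$, take
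$$r_1(k)=r_0(k)+\lambda^{-s-1}\mathbf 1\{\lambda<|k|\le2\lambda\},\qquad\lambda=\lceil\eta n^{1/(2s+1)}\rceil,$$
where $\eta>0$ is fixed.

The perturbation changes the Fourier series by at most $2\lambda^{-s}$, so $r_1$ is an autocovariance for large $n$. It changes $\sum_k(1+|k|)^s|r(k)|$ by at most $2\cdot3^s$. It changes $\sum_k|k|r(k)$ by an amount between $2\lambda^{1-s}$ and $4\lambda^{1-s}$, and $\sum_kr(k)$ by $2\lambda^{-s}$. Thus there are $A$ and $c>0$, not depending on $\eta$, such that for large $n$ both laws lie in $\mathcal P_s$ and
$$|\mathcal C_0(P_1)-\mathcal C_0(P_0)|\ge c\,\eta^{1-s}\epsilon_n.\tag{7.17}$$

Let $\Omega_0,\Omega_1$ be the covariance matrices of $(Y_1,\dots,Y_n)$. The eigenvalues $x_i$ of $\Omega_0^{-1/2}(\Omega_1-\Omega_0)\Omega_0^{-1/2}$ are $O(\lambda^{-s})$. The Kullback–Leibler divergence of the two samples therefore satisfies
$${\rm KL}=\tfrac12\sum_i\{x_i-\log(1+x_i)\}\le\tfrac12\sum_ix_i^2\le\frac{n\lambda^{-2s-1}}{(1+2\vartheta)^2}\le C\eta^{-2s-1}.$$
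Every test between two laws has maximal error probability at least $\frac14e^{-{\rm KL}}$ [19, Theorem 2.2]. Choose $\eta$ so small that (7.17) exceeds $2L\epsilon_n$. An estimator that is within $L\epsilon_n$ of $\mathcal C_0$ then identifies the law, and (i) follows.

For (ii), Theorem 1(ii) and (7.17) give
$$|\ell_n^{\rm opt}(P_1)-\ell_n^{\rm opt}(P_0)|\ge c\,\eta^{1-s}n^{1/3}\epsilon_n-1-O(n^{(2-s)/3})-o(1).$$
For $1<s\le4$, we have $n^{1/3}\epsilon_n\ge1$ and $n^{(2-s)/3}=o(n^{1/3}\epsilon_n)$. So for small $\eta$ the right side exceeds $2Ln^{1/3}\epsilon_n$, and the same argument applies.

For (iii), let $\vartheta$ vary in a small fixed interval around the value above. By Theorem 1(ii), for large $n$ the integer $\ell_n^{\rm opt}$ is a non-constant function of $\vartheta$. It therefore takes different values at pairs of arbitrarily close points. For fixed $n$, the total variation distance between the corresponding samples is arbitrarily small. This proves (iii). ∎

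**Proof of Proposition 1.** Lemma 4, (7.5) and Lemma 2(ii) give
$$n\widehat{\rm VAR}(\ell_1,m)/\ell_1=V_0+v_0/\ell_1+O_P\{\ell_1^{-2}+\ell_1/m+(m/n)^{1/2}\}.$$
By (7.15), $\hat B(\ell_2)=B_0+O_P(n^{-2/7})$. By Theorem 1(ii), $\ell_n^{\rm opt}/\ell_n^0=1+O(n^{-1/3})$. Both claims follow by expanding $(2B^2/V)^{1/3}$ about $(B_0,V_0)$. ∎

## References

[1] Bickel, P.J. and Yahav, J.A. (1988). Richardson extrapolation and the bootstrap. *J. Amer. Statist. Assoc.* **83** 387–393.

[2] Brillinger, D.R. (1981). *Time Series: Data Analysis and Theory*, expanded ed. Holden-Day.

[3] Bühlmann, P. and Künsch, H.R. (1999). Block length selection in the bootstrap for time series. *Comput. Statist. Data Anal.* **31** 295–310.

[4] Efron, B. (1992). Jackknife-after-bootstrap standard errors and influence functions. *J. Roy. Statist. Soc. Ser. B* **54** 83–127.

[5] Hall, P., Horowitz, J.L. and Jing, B.-Y. (1995). On blocking rules for the bootstrap with dependent data. *Biometrika* **82** 561–574.

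[6] Kuffner, T.A., Lee, S.M.S. and Young, G.A. (2017). Optimal hybrid block bootstrap for sample quantiles under weak dependence. arXiv:1710.02537.

[7] Kuipers, L. and Niederreiter, H. (1974). *Uniform Distribution of Sequences*. Wiley.

[8] Künsch, H.R. (1989). The jackknife and the bootstrap for general stationary observations. *Ann. Statist.* **17** 1217–1241.

[9] Lahiri, S.N. (2002). On the jackknife-after-bootstrap method for dependent data and its consistency properties. *Econometric Theory* **18** 79–98.

[10] Lahiri, S.N. (1999). Theoretical comparisons of block bootstrap methods. *Ann. Statist.* **27** 386–404.

[11] Lahiri, S.N., Furukawa, K. and Lee, Y.-D. (2007). A nonparametric plug-in rule for selecting optimal block lengths for block bootstrap methods. *Stat. Methodol.* **4** 292–321.

[12] Lepski, O.V. (1990). On a problem of adaptive estimation in Gaussian white noise. *Theory Probab. Appl.* **35** 454–466.

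[13] Liu, R.Y. and Singh, K. (1992). Moving blocks jackknife and bootstrap capture weak dependence. In *Exploring the Limits of Bootstrap* 225–248. Wiley.

[14] Liu, Y., Vats, D. and Flegal, J.M. (2018). Batch size selection for variance estimators in MCMC. arXiv:1804.05975.

[15] Nordman, D.J. and Lahiri, S.N. (2014). Convergence rates of empirical block length selectors for block bootstrap. *Bernoulli* **20** 958–978.

[16] Patton, A., Politis, D.N. and White, H. (2009). Correction to "Automatic block-length selection for the dependent bootstrap". *Econometric Rev.* **28** 372–375.

[17] Politis, D.N. and Romano, J.P. (1995). Bias-corrected nonparametric spectral estimation. *J. Time Series Anal.* **16** 67–103.

[18] Politis, D.N. and White, H. (2004). Automatic block-length selection for the dependent bootstrap. *Econometric Rev.* **23** 53–70.

[19] Tsybakov, A.B. (2009). *Introduction to Nonparametric Estimation*. Springer.
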